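\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\di}{\,\mathrm d}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dW}{dist_W}

\title{The Full Phase Diagram and Optimal Rates\\ for Functionals of Deep Random Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integral functionals of the Gaussian field produced on $\S^d$ by an infinitely wide random neural network, as the depth grows. Di Lillo, Maini and Marinucci found three limiting regimes under regularity conditions on the kernel. We remove these conditions and determine the limit for every non-affine square-integrable activation. In the Gaussian regime, for a class of kernels containing theirs, we find the optimal Wasserstein rate for functions with more than three Gaussian moments, with no smoothness. Away from the critical point this rate is exponential in the depth in the high-disorder case and polynomial in the sparse case; the earlier bounds were polynomial and logarithmic. We also find the optimal non-critical rate for functions that are only square integrable.
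\end{abstract}

\noindent\textbf{Keywords}: Deep Random Neural Networks, Branching Processes, Breuer--Major Theorem, Malliavin--Stein Method.

\noindent\textbf{AMS Classification}: 60G60, 60F05, 60J80, 68T07.

\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

A neural network with independent random weights becomes a Gaussian field when its layers are made infinitely wide \cite{Neal}. For inputs on the sphere, the covariance at depth $L$ is the $L$th iterate $\kappa_L$ of a kernel $\kappa$ determined by the activation. It was shown in \cite{DMSV} that the behaviour of the field for large $L$ depends on $m=\kappa'(1)$, and the cases $m<1$, $m=1$, $m>1$ were named low-disorder, sparse and high-disorder.

Di Lillo, Maini and Marinucci \cite{DMM} then studied the fluctuations of nonlinear functionals of the field, such as excursion volumes. They discovered a transition between Gaussian and non-Gaussian limits and bounded the speed of the Gaussian approximation. Their theorems require power expansions of $\kappa$ at $1$. They exclude kernels with $m=\infty$, such as those of the step and sign activations, and they leave open the case of a superattractive fixed point. Here we settle the limit for all kernels, and we determine the true speed of convergence.

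\subsection{Informal statements of the main results}

Let $\widehat T_L$ be the field of depth $L$, with its spatial mean removed and its variance set to one. For $\varphi$ of Hermite rank $Q\ge2$, put
\[
F_L=\int_{\S^d}\varphi(\widehat T_L(x))\di x,\qquad \widetilde F_L=\frac{F_L-\E F_L}{\sqrt{\Var F_L}} .
\]

\subsubsection{The phase diagram}
Let $b$ be the smallest fixed point of $\kappa$ in $[0,1]$ and $\lambda=\kappa'(b)$. If $m<1$, then $F_L$ converges to the same functional of a limiting field. If $m\ge1$, then $\widetilde F_L$ always converges in law. The limit is Gaussian unless
\begin{equation}\label{NC}
m=1\ \text{ and }\ \sum_{L\ge1}L^{Q-1}\big(1-\kappa_L(0)\big)^{d/2}<\infty,\qquad\text{or}\qquad m>1,\ \lambda>0\ \text{ and }\ \lambda^Qm^{d/2}>1,
\end{equation}
in which case it lies in the $Q$th Wiener chaos. The value $m=\infty$ is allowed.

\subsubsection{The rates}
Under a mild condition on $\kappa$, the sphere contains about $n$ correlation cells, where $n$ grows exponentially in $L$ if $m>1$ and polynomially if $m=1$. Measured in cell diameters, correlations decay like a power $-ad$ of the distance, and the limit is Gaussian exactly when $Qa\ge1$. Our bounds on the Wasserstein distance compare as follows with those of \cite{DMM}.
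\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & \cite{DMM} & this paper (optimal)\\ \hline
$Qa>1$, $\varphi\in L^p$ for some $p>3$ & $(\log n)^{-d/4}$ & $n^{-\omega}$, up to explicit logarithms\\
$Qa=1$, $\varphi\in L^p$ for some $p>2$ & $(\log n)^{-1/2}$ & $(\log n)^{-3/2}$ ($Q$ even), $(\log n)^{-2}$ ($Q$ odd)\\
$Qa>1$, $\varphi\in L^2$ & $(\log n)^{-d/4}$ & $o\big((\log n)^{-d/2}\big)$
\end{tabular}
\end{center}
Here $\omega=\min\{\frac12,2a,\frac32(Qa-1)\}$ for even $Q$, and $\omega=\min\{\frac12,2a,2(Qa-1)\}$ for odd $Q$.

\subsection{Discussion: a comparison with previous results}

\subsubsection{Deep asymptotics and branching processes}
The three regimes, the non-Gaussian limit law and the threshold $Qa=1$ are due to \cite{DMM}. They parallel the classical theorems of \cite{BM,DM,Taqqu}. The observation that $\kappa_L$ is the generating function of a Galton--Watson process is due to Liang and Tran-Bach \cite{LT}. In that language, the transition in the variance is a relative of the transition for harmonic moments found by Ney and Vidyashankar \cite{NV}. Our proof of the phase diagram rests on a version of the monotone ratio lemma of \cite[Chapter I]{AN}, which replaces the expansions used in \cite{DMM}.

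\subsubsection{Rates in the Breuer--Major theorem}
Within a single chaos, the optimal rate is given by the third and fourth cumulants \cite{BBNP,NP15}. The exponents in $\omega$ appear in those papers, for Hermite polynomials of fractional Gaussian noise. For general functions, the polynomial bounds of \cite{KN,NNP,NPY} assume differentiability, which excludes indicators. The truncation method of \cite{MRZ}, used in \cite{DMM}, needs no smoothness but gives logarithmic bounds there. For the unbounded excursion component of a Euclidean field, polynomial rates are obtained in \cite{McA,CLSX}, and \cite{CLSX} reaches the order $n^{-1/2}$. These two works assume integrable covariances, whereas our range includes long memory.

We show that a rough function enjoys the same rate as a polynomial. To do so we split the field into a short-range part and a small long-range part, a device familiar from the percolation theory of Gaussian fields, and condition on the second. We then combine the local dependence argument of \cite{BKR}, a covariance inequality of Gebelein--Arcones type \cite{Arc}, and the iterated integration by parts of \cite{BBNP,NP15}.

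\subsection{Plan of the paper}
Section~\ref{s2} fixes notation and recalls the tools. Section~\ref{s3} states the theorems, and Section~\ref{s4} proves them. The lemmas on iterates, integrals, the splitting and diagrams are proved in Section~\ref{s5}.

\section{Background}\label{s2}

Throughout, $d\ge1$, $\mathrm dx$ is the uniform probability on $\S^d$, and $\mu$ is the law of $\langle x,y\rangle$ under $\mathrm dy$. The variable $Z$ is standard Gaussian, with law $\gamma$, and independent of everything else. We write $\dW(F,Z)=\sup|\E\psi(F)-\E\psi(Z)|$, the supremum being over $1$-Lipschitz $\psi$. The symbols $\lesssim$ and $\asymp$ refer to large $L$, with constants independent of $L$.

\subsection{Random neural networks}
Let the activation $\sigma\in L^2(\gamma)$ be non-affine. The infinite-width field $T_L$ is centred Gaussian with covariance $\kappa_L(\langle x,y\rangle)$. Here $\kappa(u)$ is proportional to $\E[\sigma(Z_1)\sigma(Z_2)]$, for standard Gaussians with correlation $u$, and $\kappa(1)=1$. By Mehler's formula,
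\[
\kappa(u)=\sum_{k\ge0}p_ku^k,\qquad p_k\ge0,\qquad\sum_kp_k=1,\qquad p_0+p_1<1 .
\]
We use nothing else about $\kappa$. Put $z_L=\kappa_L(0)$. The following facts are standard \cite[Chapter I]{AN}. We have $\kappa_L\to b$ on $[0,1)$. If $m\le1$, then $p_0>0$, $b=1$ and $\lambda=m$. If $m>1$, then $b<1$ and $\lambda<1$. Finally, $\lambda=0$ if and only if $p_0=p_1=0$. Define
\[
f_L=\frac{\kappa_L-z_L}{1-z_L},\qquad c_L=\int f_L\di\mu\in[0,\tfrac12],\qquad \rho_L=\frac{f_L-c_L}{1-c_L},\qquad w_L=f_L(\tfrac12),\qquad\beta_L=\frac{f_L}{w_L}.
\]
Then $f_L$ is a probability generating function, and $\rho_L$ is the covariance of $\widehat T_L$.

\subsection{Spectral representations on \texorpdfstring{$\S^d$}{the sphere}}
Let $G_\ell$ be the Gegenbauer polynomials with $G_\ell(1)=1$, and put $g[\ell]=\int gG_\ell\di\mu$. The operator with kernel $g(\langle x,y\rangle)$ has eigenvalues $g[\ell]$, with multiplicities $n_\ell$. We write $g\succeq g'$ if $g[\ell]\ge g'[\ell]$ for all $\ell$. For continuous functions, the cone $\{g\succeq0\}$ is closed under products. The coefficient $u^k[\ell]$ is positive if $k-\ell$ is even and nonnegative, and zero otherwise.

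Let $\mathsf Y_e$ be orthonormal real spherical harmonics of degrees $\ell(e)\ge1$, and let $\zeta_e$ be independent standard Gaussians. We realize all the fields together as $\widehat T_L=\sum_e\sqrt{\rho_L[\ell(e)]}\,\zeta_e\mathsf Y_e$.

\subsection{Chaotic decompositions and Malliavin--Stein bounds}
We follow \cite{NP} for Hermite polynomials $H_q$, multiple integrals $I_q$, contractions $\otimes_r$, the derivative $D$ and the Ornstein--Uhlenbeck generator $\mathsf L$. Write $\varphi=\sum\varphi_qH_q\in L^2(\gamma)$. The term $q=1$ does not contribute to $F_L$, and neither do the odd terms when $\kappa$ is odd. We delete these terms and the constant, which preserves every $L^p(\gamma)$ with $p<\infty$. We assume that something remains, and call $Q\ge2$ the least remaining index. Thus $Q$ is even if $\kappa$ is odd.

For $g\succeq0$ with $g[0]=0$, put
\[
h_q(g)(e_1,\dots,e_q)=\prod_i\sqrt{g[\ell(e_i)]}\int\prod_i\mathsf Y_{e_i}\di x .
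\]
Then $F_L=\sum_{q\ge Q}\varphi_qI_q(h_q(\rho_L))$. Let $g$ be continuous, and let $\K_r$ be the positive operator with kernel $g^r$. These operators commute, and
\begin{equation}\label{contr}
\begin{gathered}
\|h_q(g)\|^2=\int g^q\di\mu,\\
\|h_q(g)\otimes_rh_q(g)\|^2=\|\K_r\K_{q-r}\|_{HS}^2\le\int|g|^r\di\mu\int|g|^{q-r}\di\mu\int|g|^q\di\mu .
\end{gathered}
\end{equation}
The inequality bounds the squared norm by $\|\K_r\|\,\|\K_{q-r}\|\tr(\K_r\K_{q-r})$. We also use four known results.

\begin{itemize}
\item[(F1)] \cite[Theorem 6.3.1]{NP}. A centred sequence of unit variance converges in law to $Z$ if, in each fixed chaos, the variance converges and the contractions of orders $1,\dots,q-1$ tend to zero, and if the chaoses of order above $N$ have uniformly small variance as $N\to\infty$.
\item[(F2)] Let $W_L=I_q(h_L)$, with $q\ge2$ fixed, have unit variance and converge in law to $Z$. Then $\dW(W_L,Z)\gtrsim|\E W_L^3|+\|h_L\otimes_1h_L\|^2$. Indeed, the lower bound $\max(|\E W_L^3|,\E W_L^4-3)$ in \cite[Theorem 1.2]{NP15} is proved there with the test functions $\sin$ and $\cos$, and $\E W_L^4-3\gtrsim\|h_L\otimes_1h_L\|^2$ by \cite[Lemma 5.2.4]{NP}.
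\item[(F3)] Hypercontractivity \cite[Section 2.8]{NP}. A polynomial of degree at most $q$ satisfies $\|\cdot\|_p\le(p-1)^{q/2}\|\cdot\|_2$ for $p\ge2$. For standard Gaussians with squared correlation $\theta$, $\|\E[g(Z_1)|Z_2]\|_2\le\|g\|_{1+\theta}$.
\item[(F4)] \cite[Section 3.5]{NP}. For $1$-Lipschitz $\psi$, the equation $g'(s)-sg(s)=\psi(s)-\E\psi(Z)$ has a solution with $|g'|\le1$ and $|g''|\le2$.
\end{itemize}

\section{Main results}\label{s3}

\begin{theorem}[All activations]\label{T1}
Let $\sigma\in L^2(\gamma)$ be non-affine and $\varphi\in L^2(\gamma)$. If $\lambda>0$, then $\beta_L$ converges on $(-1,1)$ to a function $\beta$. Moreover:
\begin{enumerate}
\item[(i)] \textbf{Low disorder.} If $m<1$, then $\widehat T_L$ converges in $L^2(\Omega\times\S^d)$ to a unit-variance Gaussian field $\widehat T_\infty$, and $F_L\to\int\varphi(\widehat T_\infty(x))\di x$ in $L^2(\Omega)$.
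\item[(ii)] \textbf{Non-central case.} If \eqref{NC} holds, put $\widehat\beta=\beta-\int\beta\di\mu$. Then $0<\int\widehat\beta^Q\di\mu<\infty$,
\[
\Var F_L\sim Q!\,\varphi_Q^2\,w_L^Q\int\widehat\beta^Q\di\mu,\qquad w_L^{-Q/2}F_L\to\varphi_QI_Q\big(h_Q(\widehat\beta)\big)\quad\text{in }L^2(\Omega),
\]
and the limit is not Gaussian.
\item[(iii)] \textbf{Gaussian case.} If $m\ge1$ and \eqref{NC} fails, then $\Var F_L\asymp\int_0^1f_L^Q\di\mu$ and $\widetilde F_L\to Z$ in law.
\end{enumerate}
\end{theorem}

In particular, the superattractive case $\lambda=0$ is always Gaussian. The step and sign activations have $m=\infty$ and $\lambda>0$, so they are non-Gaussian for every $d$ and $Q$.

For the rates we need a correlation scale.

\begin{assumption}\label{A}
One of the following holds.
\begin{itemize}
\item[(H)] $1<m<\infty$ and $\sum_{k\ge1}p_kk\log k<\infty$. Put $K=m^L$ and $\nu=-\log\lambda/\log m\in(0,\infty]$.
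\item[(S)] $m=1$ and $\kappa(u)-u\asymp(1-u)^{1+\nu}$ as $u\uparrow1$, for some $\nu>0$. Put $K=L^{1/\nu}$.
\end{itemize}
\end{assumption}

The expansions assumed in \cite{DMM} imply (H) or (S). Put $n=K^{d/2}$ and $a=2\nu/d$. Case (iii) of Theorem~\ref{T1} is then the case $Qa\ge1$. Let $\Theta(t)$ equal $n^t$, $\log n$ or $1$, according as $t>0$, $t=0$ or $t<0$. For $Qa>1$ define
\begin{equation}\label{rate}
\delta_L=n^{-1/2}+\mathbf 1_{Q\text{ even}}\;n^{-1/2}\,\Theta\big(2-\tfrac32Qa\big)+\mathbf 1_{Q\ge3}\;n^{-2a}\,\Theta\big(1-(Q-1)a\big)^2 ,
\end{equation}
which is of order $n^{-1/2}$ if $a=\infty$. For $Qa=1$, let $\delta_L=(\log n)^{-3/2}$ if $Q$ is even, and $\delta_L=(\log n)^{-2}$ if $Q$ is odd.

\begin{theorem}[Optimal rate]\label{T2}
Let Assumption~\ref{A} hold and $Qa\ge1$.
\begin{enumerate}
\item[(i)] If $\varphi\in L^p(\gamma)$ with $p>2$, then $\dW(\widetilde F_L,Z)\lesssim\delta_L+n^{-s/2}$ for every $s\in(0,1]$ with $s<p-2$. In particular,
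\[
\dW(\widetilde F_L,Z)\lesssim\delta_L\qquad\text{if }p>3,\text{ or if }p>2\text{ and }Qa=1 .
\]
\item[(ii)] For every such $\kappa$, $d$ and $Q$, one of the functions $H_Q$ and $H_Q+H_{Q+1}$ satisfies $\dW(\widetilde F_L,Z)\asymp\delta_L$.
\item[(iii)] If $Q$ is even, $Qa\le\frac43$ and $(Q-\frac43)a<1$, then $\dW(\widetilde F_L,Z)\asymp\delta_L$ for every $\varphi$ of rank $Q$ covered by the display in (i).
\end{enumerate}
\end{theorem}

\begin{theorem}[Square-integrable functions]\label{T3}
Let Assumption~\ref{A} hold.
\begin{enumerate}
\item[(i)] For every $\varphi\in L^2(\gamma)$, the distance $\dW(\widetilde F_L,Z)$ is $o((\log n)^{-d/2})$ if $Qa>1$. It is $O(\delta_L)+o((\log n)^{-(d+1)/2})$ if $Qa=1$.
\item[(ii)] If $Qa>1$ and $\epsilon_L\to0$, there is $\varphi\in L^2(\gamma)$ of rank $Q$ with $\dW(\widetilde F_L,Z)\ge\epsilon_L(\log n)^{-d/2}$ for infinitely many $L$.
\end{enumerate}
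\end{theorem}

\begin{remark}
For ReLU, $n=L^d$ and $a=1/d$. Take $d=2$. The excursion volume at a level $u\ne0$ has $Q=2$, and its distance from the Gaussian is of exact order $(\log L)^{-3/2}$. At $u=0$ it has $Q=3$, and the distance is $O(L^{-1})$. In both cases \cite{DMM} gives $(\log L)^{-1/2}$.
\end{remark}

\begin{remark}
At $Qa=4/3$ with $Q$ even, the second term of \eqref{rate} has one logarithm, and we prove both bounds. The corresponding value for fractional noise is stated in \cite{NP15} with two. We do not use that statement.
\end{remark}

\begin{remark}
Outside Theorem~\ref{T2}(iii), optimality refers to the class of functions of rank $Q$, and a particular $\varphi$ may converge faster. We give no rate in the non-central case or without Assumption~\ref{A}. We do not claim that the terms $n^{-s/2}$ for $s<1$, or $(\log n)^{-(d+1)/2}$, are sharp.
\end{remark}

\section{Proofs}\label{s4}

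\subsection{The phase diagram}

The next lemma is proved in Section~\ref{s51}.

\begin{lemma}\label{iter}
\begin{enumerate}
\item[(a)] If $\lambda>0$, then $\beta_L$ converges locally uniformly in the unit disc to a power series $\beta$ with nonnegative coefficients, and $|\beta_L(u)|\le\max(1,\beta(|u|))$. Moreover $1/w_L\uparrow\beta(1-)$, which is finite if and only if $m<1$.
\item[(b)] If $\lambda=0$, then $f_L(u)/f_L(u')\le(u/u')^{2^L}$ for $0\le u<u'\le1$.
\item[(c)] If $\kappa$ is neither even nor odd, there is $u_*<1$ with $\sup_{[-1,0]}|f_L|\lesssim f_L(u_*)$.
\item[(d)] If $m\ge1$ and $\lambda>0$, then $\beta\in L^Q(\mu)$ if and only if \eqref{NC} holds. This is true for every integer $Q\ge1$.
\end{enumerate}
\end{lemma}

So for $m\ge1$ we have $f_L\to0$ on $(-1,1)$, and $c_L\to0$. If also $\lambda>0$, then $\beta$ is unbounded at $1$. By (c), its even part is unbounded unless $\kappa$ is odd. When $\beta\in L^1(\mu)$, it follows that
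\begin{equation}\label{pos}
\beta[\ell]>0\quad\text{for all even $\ell$ if $\kappa$ is not odd, and for all odd $\ell$ if $\kappa$ is odd.}
\end{equation}

\begin{lemma}\label{conc}
Let $m\ge1$ and $q\ge2$, and suppose that $\lambda=0$ or $\beta\notin L^q(\mu)$. Put $M=\int_0^1f_L^q\di\mu$. Then $\int|\rho_L|^q\di\mu\lesssim M$, and $\int|\rho_L|^r\di\mu=o(M^{r/q})$ for $1\le r<q$. Also $\rho_L^q[\ell]\asymp M$ for each fixed $\ell$ that is even (if $\kappa$ is not odd) or has the parity of $q$ (if $\kappa$ is odd).
\end{lemma}

\begin{proof}
For fixed $u\in[0,1)$ we have $f_L(u)=o(M^{1/q})$. This follows from Fatou's lemma applied to $\beta_L^q$ if $\lambda>0$, and from Lemma~\ref{iter}(b) if $\lambda=0$. Since $|f_L(u)|\le f_L(|u|)$, H\"older's inequality on small neighbourhoods of $\pm1$ gives $\|f_L\|_r=o(M^{1/q})$ for $r<q$. In particular $c_L=o(M^{1/q})$, so we may replace $\rho_L$ by $f_L$. The mass of $|f_L|^q\mu$ concentrates at $\pm1$, where $G_\ell=(\pm1)^\ell$. If $\kappa$ is even or odd, the two ends contribute equally. Otherwise the end $-1$ is negligible by Lemma~\ref{iter}(c).
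\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) The coefficients of $f_L$ converge to those of $\beta/\beta(1-)$, which sum to one. Hence they converge in $\ell^1$, and $\rho_L$ converges uniformly to a covariance $\rho_\infty$ with $\rho_\infty(1)=1$. Let $\widehat T_\infty$ be the corresponding field. By Fatou's lemma,
\[
\theta_L:=\E[\widehat T_L(x)\widehat T_\infty(x)]=\sum_\ell n_\ell\sqrt{\rho_L[\ell]\rho_\infty[\ell]}\to1 .
\]
Therefore $\E|\varphi(\widehat T_L(x))-\varphi(\widehat T_\infty(x))|^2=2\sum_qq!\varphi_q^2(1-\theta_L^q)\to0$.

(ii) By Lemma~\ref{iter} and dominated convergence, $\rho_L/w_L\to\widehat\beta$ in $L^Q(\mu)$ and $\int|\rho_L|^{Q+1}\di\mu=o(w_L^Q)$. So the chaoses above $Q$ are negligible. The tensors $h_Q(\rho_L/w_L)$ converge entrywise to $h_Q(\widehat\beta)$, and their squared norms converge to $\int\widehat\beta^Q\di\mu$.

The Poisson integrals $\widehat\beta_s=\sum_\ell s^\ell n_\ell\widehat\beta[\ell]G_\ell$ converge to $\widehat\beta$ in $L^Q(\mu)$ as $s\uparrow1$. Applying \eqref{contr} to them, with monotone convergence, gives $\|h_Q(\widehat\beta)\|^2=\int\widehat\beta^Q\di\mu$. Entrywise convergence together with convergence of norms gives convergence in norm.

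The limit is clearly nonzero for even $Q$. For odd $Q$, \eqref{pos} bounds its squared norm below by a positive multiple of $G_2^{Q-1}[4]$. This is positive because $G_2^{Q-1}\succeq cG_2^2$. A nonzero element of a chaos of order at least two is not Gaussian \cite[Corollary 5.2.11]{NP}.

(iii) Apply Lemma~\ref{conc} with $q=Q$ and $\ell=0$. As $|\rho_L|\le1$, we get $\Var F_L\asymp M$, and the chaoses above $N$ have variance $\lesssim M\sum_{q>N}q!\varphi_q^2$. Given $q\ge Q$ and $1\le r<q$, choose positive integers $r'\le r$ and $r''\le q-r$ with sum $Q$. The right side of the contraction bound in \eqref{contr} is $o(M^{r'/Q}M^{r''/Q}M)=o(M^2)$. Every subsequence has a further subsequence along which the normalized variance of each chaos converges, and (F1) applies along it.
\end{proof}

\subsection{The microscopic scale}

From now on Assumption~\ref{A} holds and $Qa\ge1$. The next lemma is proved in Section~\ref{s51}.

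\begin{lemma}\label{env}
We have $f_L'(1)\asymp K$, and $f_L(u)\asymp(1+K(1-u))^{-\nu}$ uniformly on $[\frac12,1]$. If $\nu=\infty$, the upper bound holds with every finite exponent.
\end{lemma}

For $a\ge0.9$ we have $\delta_L\asymp n^{-1/2}$. In the definitions below we therefore replace $a$ by $\min(a,0.9)$. We also \emph{rescale $\mathrm dx$ to have total mass $n$}, which does not change $\widetilde F_L$, and we drop the index $L$. Write $X=\widehat T_L$, $\Sigma^2=\Var F$, and
\[
|x,y|=\sqrt K\arccos|\langle x,y\rangle|,\qquad\bar\rho(x,y)=(1+|x,y|)^{-ad},\qquad J(t)=\int\bar\rho^{\,t}\di y\asymp\Theta(1-ta).
\]
Balls of radius $r\le\sqrt K$ for this pseudo-distance have measure $\asymp r^d$. We claim that
\begin{equation}\label{basic}
\begin{gathered}
|\rho|\lesssim\bar\rho,\qquad\Sigma^2\asymp nJ(Q),\qquad1-|\rho|\gtrsim\min(1,|x,y|^2),\\
1-\rho\lesssim|x,y|^2\quad\text{if }\langle x,y\rangle\ge0 .
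\end{gathered}
\end{equation}
The first bound follows from Lemma~\ref{env}, since $c_L\lesssim n^{-a}\lesssim\bar\rho$. The second follows from that lemma and Theorem~\ref{T1}(iii), and the last from $f_L'(1)\lesssim K$. For the third, convexity and $f_L(1-C/K)\le\frac12$ give $1-|f_L(u)|\gtrsim\min(1,K(1-|u|))$. If $\kappa$ is odd, then $\rho=f_L$. Otherwise $1-\rho\ge1-f_L$, and $f_L\ge-o(1)$ by parity or Lemma~\ref{iter}(c).

Put $M_0=\lceil3Q/2\rceil$ and
\[
\tau^4=\frac{J(2)J(Q-1)^2}{nJ(Q)^2}\ \ (Q\ge3),\qquad\tau^4=\frac{J(4/3)^3}{nJ(2)^2}\ \ (Q=2).
\]
Inserting $J(t)\asymp\Theta(1-ta)$ shows that $J(2)/n\lesssim\tau^4\lesssim\delta_L$. For $Q\ge3$, $a<\frac12$ and $Qa>1$, $\tau^4$ is of the order of the last term of \eqref{rate}. For $Q\ge3$ and $a\ge\frac12$, both are $o(n^{-1/2})$. For $Qa=1$, $\tau^4\asymp(\log n)^{-2}$.

The following two lemmas are proved in Sections~\ref{s52} and \ref{s53}.

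\begin{lemma}\label{int}
Let $\varrho$ be an isotropic kernel with $|\varrho|\le\min(1,C\bar\rho)$, and let $\K_r$ have kernel $\varrho^r$. The following bounds are uniform in the integer exponents.
\begin{enumerate}
\item[(a)] $\|\K_r\K_{q-r}\|_{HS}^2\lesssim(nJ(Q))^2\tau^4$ for $q\ge Q$ and $1\le r<q$.
\item[(b)] If $m_1,m_2,m_3\ge0$ have pairwise sums at least $Q$, then
\[
\iiint|\varrho(x,y)|^{m_1}|\varrho(y,z)|^{m_2}|\varrho(z,x)|^{m_3}\lesssim n\,\Theta(2-M_0a)\lesssim(nJ(Q))^{3/2}\delta_L .
\]
If $Q$ is even, $Qa\le\frac43$ and $\sum m_i>M_0$, the integral is $o(n\,\Theta(2-M_0a))$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Splitting]\label{split}
Fix $\varepsilon\in(0,1/100]$. For large $L$ we can realize $X=U+Y$, with independent isotropic Gaussian fields $U,Y$ whose covariances $\chi,\rho_Y$ have the following properties.
\begin{enumerate}
\item[(a)] $\rho_Y\succeq\varepsilon\rho$, $\ \rho_Y[0]=0$, $\ \rho_Y(1)\le3\varepsilon$, $\ |\chi|\lesssim e^{-c|x,y|^2}$, and $\int\chi^Q\di y\gtrsim1$.
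\item[(b)] $U$ is a linear function of a white noise on a space to which $|\cdot,\cdot|$ extends as a pseudo-distance. The part of $U_x$ due to the noise at distance more than $r$ from $x$ has variance $\lesssim e^{-cr^2}$.
\item[(c)] The maximal correlation between $\operatorname{span}(Y_x,Y_y)$ and $\operatorname{span}(Y_z,Y_w)$ is $\lesssim(1+\Delta)^{-ad}$, where $\Delta$ is the distance between $\{x,y\}$ and $\{z,w\}$.
\end{enumerate}
\end{lemma}

When $\varphi\in L^p$ with $p>2$, we also take $\varepsilon\le(p-2)/6$. Let $\E_Y$ denote conditional expectation given $Y$, and set
\[
A=\E_Y\widetilde F,\qquad S=\widetilde F-A,\qquad V=\E_YS^2,\qquad v=\E V=1-\E A^2 .
\]
Since $\rho^q-\rho_Y^q\succeq\chi^q\succeq0$, we have
\begin{equation}\label{v}
v\Sigma^2=n\sum_qq!\varphi_q^2\int(\rho^q-\rho_Y^q)\di y\gtrsim n,\qquad\text{so that}\qquad v\gtrsim1/J(Q).
\end{equation}

\subsection{The long-range part}

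Let $\varrho=\rho_Y/(3\varepsilon)$, and choose vectors $e_x$ in the Hilbert space of $Y$ with $\langle e_x,e_y\rangle=\varrho(x,y)$ and $Y_x=\sqrt{3\varepsilon}\,I_1(e_x)$. Put $h_q=(nJ(Q))^{-1/2}\int e_x^{\otimes q}\di x$. Then
\begin{equation}\label{Aform}
A=\sum_{q\ge Q}\alpha_qI_q(h_q),\qquad\sum_q|\alpha_q|\sqrt{7^qq!}\lesssim\sum_q(21\varepsilon)^{q/2}\lesssim1 .
\end{equation}
This holds for every $\varphi\in L^2(\gamma)$. If $\varphi$ is a polynomial, then $\widetilde F$ itself has the form \eqref{Aform}, with $\varrho=\rho$, and the next proposition also applies to it with $v=0$.

A \emph{diagram} on a list of symmetric tensors (its vertices) is a partial matching of their indices (legs), with no pair inside one vertex. Its norm is the Hilbert norm of the tensor obtained by contracting the matched legs. Unmatched legs are called \emph{free}. The next lemma is proved in Section~\ref{s54}.

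\begin{lemma}\label{diag}
The following bounds are uniform in the orders $q\ge Q$ of the vertices $h_q$.
\begin{enumerate}
\item[(a)] A connected diagram on $k\in\{2,3,4\}$ vertices $h_q$ has norm $\lesssim\tau^k$, provided that it has a free leg or $k=4$.
\item[(b)] A connected diagram on two vertices $h_p,h_q$ and a tensor $\mathsf b$ of order less than $Q$ has norm $\lesssim\|\mathsf b\|\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{smooth}
Let $W=A+\sqrt vZ$. Then
\[
\dW(W,Z)\lesssim\delta_L,\qquad\E\sin W=-\frac{1+o(1)}{6\sqrt e}\,\E A^3+O(\tau^4).
\]
If $B$ lies in the chaoses of orders $1,\dots,Q-1$, and $g$ has bounded first and second derivatives, then $|\E[Bg(A)]|\lesssim\|g''\|_\infty\|B\|_2\,\tau^2$.
\end{proposition}

\begin{proof}
We may assume that the sum in \eqref{Aform} is finite, since no bound will depend on its length. Put
\[
\Gamma B=\langle DA,-D\mathsf L^{-1}B\rangle,\qquad\Gamma^*B=\langle DB,-D\mathsf L^{-1}A\rangle .
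\]
Integration by parts gives $\E[Bg(W)]=\E B\,\E g(W)+\E[\Gamma B\,g'(W)]$ for $Y$-measurable polynomials $B$, and the same formula with $A$ in place of $W$.

By the product formula, a product of multiple integrals is the sum, over all diagrams, of the integrals of the contracted tensors. For factors of orders $q$ (from $A$) and $p$ (from $B$), the operators $\Gamma$ and $\Gamma^*$ give the diagrams with $r$ edges the weights $r/p$ and $r/q$. Their iterates are thus sums of connected diagrams with weights in $[0,1]$. Consider such a sum on at most four vertices of orders $q_i$, in which each diagram has norm at most $\eta$. Comparison with the one-dimensional product formula, together with (F3), bounds its $L^2$ norm by
\[
\eta\,\Big\|\prod_iH_{q_i}(Z)\Big\|_2\le\eta\prod_i\sqrt{7^{q_i}q_i!}\,.
\]
Let $P=\Gamma A-\E\Gamma A$ and $R=\Gamma P-\E\Gamma P$. Summing over the orders with \eqref{Aform}, and using Lemmas~\ref{diag}(a) and \ref{int}(b), we get
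\[
\|P\|_2\lesssim\tau^2,\qquad\|R\|_2\lesssim\tau^3,\qquad\|\Gamma R\|_2+\|\Gamma^*R\|_2\lesssim\tau^4,\qquad|\E A^3|\lesssim\delta_L .
\]
Let $\psi$ be smooth and $1$-Lipschitz, and let $g$ be as in (F4). Since $\langle DW,-D\mathsf L^{-1}W\rangle=1+P$ and $2\E\Gamma P=\E A^3$,
\[
\E\psi(Z)-\E\psi(W)=\E[Pg'(W)]=\tfrac12\E A^3\,\E g''(W)+\E[Rg''(W)] .
\]
Two further integrations by parts give
\begin{align*}
\E[Rg''(W)(1+P)]&=\E[R\,Wg'(W)]-\E[g'(W)\Gamma^*R]\\
&=\E\big[\Gamma R\,(g'(W)+Wg''(W))\big]-\E[g'(W)\Gamma^*R]=O(\tau^4).
\end{align*}
As $\E|RP|\lesssim\tau^5$, we conclude that $\E[Rg''(W)]=O(\tau^4)$. This bounds $\dW(W,Z)$. For $\psi=\sin$, we have $\E g''(W)\to\E g''(Z)=-\frac13\E\psi'''(Z)=1/(3\sqrt e)$, which gives the second claim.

For the last claim, $\E\Gamma B=\E[AB]=0$. Hence $\E[Bg(A)]=\E[\Gamma\Gamma B\,g''(A)]$, and Lemma~\ref{diag}(b) applies.
\end{proof}

\subsection{The short-range part}

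\paragraph{The conditional variance.}
Let $\Psi_{xy}$ be functions of $(Y_x,Y_y)$ with $\|\Psi_{xy}\|_2\le\Lambda|\chi(x,y)|$. Denote by $(\cdot)_{\ge j}$ the projection on the chaoses of order at least $j$. If two Gaussian spaces have maximal correlation $\theta$, their $k$th chaoses have maximal correlation at most $\theta^k$, because the projections on tensor powers are tensor powers of the projections. So Lemma~\ref{split}(c) and $\int|\chi|\di y\lesssim1$ give
\begin{equation}\label{geb}
\Big\|\Big(\iint\Psi_{xy}\di x\di y\Big)_{\ge j}\Big\|_2^2\lesssim\Lambda^2\,nJ(j),\qquad1\le j\le Q .
\end{equation}
Now $\Sigma^2V=\iint\Psi_{xy}$ with $\Psi_{xy}=\Cov(\varphi(X_x),\varphi(X_y)\,|\,Y)$. Mehler's formula for $U$ gives
\[
|\Psi_{xy}|\le\frac{|\chi(x,y)|}{\chi(1)}\big(\E_Y\varphi(X_x)^2\;\E_Y\varphi(X_y)^2\big)^{1/2}.
\]
If $\varphi\in L^p$ with $p>2$, then (F3) yields $\|\E_Y\varphi(X_x)^2\|_2\le\|\varphi^2\|_{1+3\varepsilon}<\infty$. So we may take $\Lambda\lesssim1$.

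By isotropy $\E[VY_z]$ does not depend on $z$, and $\int Y_z\di z=0$. Hence \emph{$V$ has no first chaos}. Therefore
\begin{equation}\label{VV}
\Var V\lesssim\frac{J(2)}{nJ(Q)^2},\qquad\|V_{\ge Q}\|_2^2\lesssim\frac1{nJ(Q)} .
\end{equation}

\paragraph{Localization.}
Take a maximal $1$-separated set of points $x_j$, with Voronoi cells $B_j$. There are $O(n)$ cells, each of bounded measure. Put $F_j=\int_{B_j}\varphi(X_x)\di x$. For $r\ge1$, let $\mathcal F_{j,r}$ be generated by $Y$ and the noise within distance $r$ of $x_j$, and let $\mathcal F_{j,0}=\sigma(Y)$. Then $S$ is the finite sum of the variables
\[
\xi_{j,r}=\Sigma^{-1}\big(\E[F_j|\mathcal F_{j,r}]-\E[F_j|\mathcal F_{j,r-1}]\big),\qquad r\ge1 .
\]
We claim that
\begin{equation}\label{xi}
\|\xi_{j,r}\|_{p'}\lesssim\Sigma^{-1}e^{-cr}\|\varphi\|_p\qquad\text{if }2\le p'<p\text{ or }p'=p=2 .
\end{equation}
By interpolation with the trivial $L^p$ bound, it suffices to treat $p'=p=2$ and large $r$. Obtain $X'$ by resampling the noise farther than $r$ from $x_j$. By Lemma~\ref{split}(b), $\rho'(x,y)=\E[X_xX'_y]$ satisfies $|\rho-\rho'|\le\eta:=Ce^{-cr^2}$ on $B_j^2$. Moreover,
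\[
\|F_j-\E[F_j|\mathcal F_{j,r}]\|_2^2=\sum_qq!\varphi_q^2\iint_{B_j^2}(\rho^q-\rho'^{\,q}).
\]
Where $1-|\rho|\ge2\sqrt\eta$, the integrand is at most $q\eta(1-\sqrt\eta)^{q-1}\le\sqrt\eta$. By \eqref{basic}, the remaining pairs have measure $\lesssim\eta^{d/4}$. This proves \eqref{xi}.

\paragraph{Stein's method given $Y$.}
Write $(j,r)\sim(j',r')$ if $|x_j,x_{j'}|\le r+r'$. Given $Y$, the $\xi_i$ are centred, and two families with no related pair of indices are independent.

Let $V^*\ge v/2$ be $Y$-measurable, and let $\psi$ be $1$-Lipschitz. Given $Y$, solve
\[
V^*g'(s)-sg(s)=\psi(A+s)-\E_Y\psi(A+\sqrt{V^*}Z).
\]
By (F4) and scaling, $|g'|\lesssim v^{-1/2}$ and $|g''|\lesssim v^{-1}$. Also
\begin{equation}\label{stein}
\E\psi(\widetilde F)-\E\psi(A+\sqrt{V^*}Z)=\E[V^*g'(S)-Sg(S)] .
\end{equation}
Let $S^1=\sum\xi^1_i$ and $S^2=\sum\xi^2_i$ be built as above from two functions, with the same $\Sigma$. Let $\Xi_{ik}$ be the sum of $|\xi^2_l|$ over all $l$ related to $i$ or to $k$. Following \cite{BKR}, we have
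\begin{equation}\label{bkr}
\begin{split}
&\E\big|\E_Y[S^1g(S^2)]-\E_Y[S^1S^2]\,\E_Yg'(S^2)\big|\\
&\qquad\lesssim v^{-1/2}\sum_{i\sim k}\E\Big[\big(|\xi^1_i\xi^2_k|+\E_Y|\xi^1_i\xi^2_k|\big)\min(1,v^{-1/2}\Xi_{ik})\Big].
\end{split}
\end{equation}
Indeed, let $S_i$ be $S^2$ without the terms related to $i$, and let $S_{ik}$ be $S^2$ without those related to $i$ or $k$. Then
\[
\E_Y[\xi_i^1g(S^2)]=\sum_{k\sim i}\E_Y\Big[\xi^1_i\xi^2_k\int_0^1g'\big(S_i+t(S^2-S_i)\big)\di t\Big].
\]
Replace the argument of $g'$ by $S_{ik}$, which is conditionally independent of $\xi_i^1\xi_k^2$, and factor the expectation. Then replace $S_{ik}$ by $S^2$. Each replacement moves the argument by at most $\Xi_{ik}$, and \eqref{bkr} follows.

For $i=(j,r)$ and $k=(j',r')$, \eqref{xi} gives $\|\Xi_{ik}\|_{p'}\lesssim\Sigma^{-1}(r+r')^d$ times the $L^p$ norm of the second function. Each $i$ is related to $O((r+r')^d)$ indices of radius $r'$. The exponential decay in \eqref{xi} absorbs these powers, so the sum over $i\sim k$ costs a factor $O(n)$.

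\begin{proposition}\label{short}
If $\varphi\in L^p(\gamma)$, $0<s\le1$ and $s<p-2$, then $\dW(\widetilde F,W)\lesssim n^{-s/2}+\tau^4$.
\end{proposition}

\begin{proof}
Take $V^*=\max(V,v/2)$, so that $\E(V^*-V)\le2\Var V/v$. Use \eqref{bkr} with $S^1=S^2=S$, the bound $\min(1,t)\le t^s$, and H\"older's inequality in $L^{2+s}$. By \eqref{v}, the quantity \eqref{stein} is
\[
\lesssim v^{-1/2}\,n\Sigma^{-2}(v\Sigma^2)^{-s/2}+v^{-3/2}\Var V\lesssim n^{-s/2}+v^{-3/2}\Var V .
\]
Next put $\Phi(t,w)=\E\psi(t+\sqrt wZ)$. Then $\partial_w\Phi=\frac12\partial_t^2\Phi$, and $|\partial_t^k\Phi|\lesssim w^{-(k-1)/2}$ for $k\ge1$. Taylor's formula in $w$ gives
\[
\E\psi(A+\sqrt{V^*}Z)-\E\psi(W)=\tfrac12\E\big[(V-v)\,\partial_t^2\Phi(A,v)\big]+O(v^{-3/2}\Var V).
\]
By \eqref{v} and \eqref{VV}, $v^{-3/2}\Var V\lesssim J(2)/n\lesssim\tau^4$.

Write $V-v=B+V_{\ge Q}$. The second part contributes $\lesssim v^{-1/2}\|V_{\ge Q}\|_2\lesssim n^{-1/2}$. If $Q=2$, then $B=0$. If $Q\ge3$, Proposition~\ref{smooth} bounds the contribution of $B$ by a multiple of
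\[
v^{-3/2}\sqrt{\Var V}\,\tau^2\lesssim\frac{J(Q)^{3/2}}{J(Q-1)}\,\tau^4\lesssim\tau^4 .
\]
The last step holds because either $J(Q)\asymp1$, or $J(Q)\asymp\log n$ and $J(Q-1)\asymp n^a$.
\end{proof}

Propositions~\ref{smooth} and \ref{short} prove Theorem~\ref{T2}(i).

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{T2}(ii) and (iii)]
Let $\K_r$ have kernel $\rho^r$.

\emph{Third moments.} For each fixed $r\ge1$, we have $\tr\K_r=n$ and, by \eqref{basic}, $\tr\K_r^2\gtrsim n$. Hence $\tr\K_r^3\ge(\tr\K_r^2)^2/\tr\K_r\gtrsim n$.

Suppose that $Q$ is even and $Qa\le\frac43$. Lemma~\ref{env} and $c_L\lesssim n^{-a}$ give $\rho\gtrsim\bar\rho$ on a cap of small fixed angular radius. Compressing a positive operator to this cap lowers its eigenvalues. Triples in the cap with diameter in $(r/2,r]$ have measure $\asymp nr^{2d}$, for dyadic $1\le r\le c\sqrt K$. Summing over $r$, we find that for even $Q$, in all cases,
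\begin{equation}\label{tri}
\tr\K_{Q/2}^3\gtrsim n\,\Theta(2-\tfrac32Qa).
\end{equation}

\emph{Contractions.} Let $Q\ge3$ and $a<\frac12$. Put $k=1$ if $\kappa$ is odd and $k=2$ otherwise, and let $\ell=k(Q-1)$. By \eqref{pos} and dominated convergence, $\rho[k]$ and $\rho[\ell]$ are $\gtrsim w_L\asymp n^{-a}$. We claim that $\rho^{Q-1}[\ell]\gtrsim J(Q-1)/n$. If $(Q-1)a\ge1$, this is Lemma~\ref{conc}. Otherwise it follows from $\rho^{Q-1}\succeq(cn^{-a}G_k)^{Q-1}$, since $G_k^{Q-1}[\ell]>0$. Keeping only degree $\ell$ in \eqref{contr}, the kernel $h$ of $\widetilde F$ for $\varphi=H_Q$ satisfies
\begin{equation}\label{four}
\|h\otimes_1h\|^2\gtrsim n^{-2a}J(Q-1)^2/J(Q)^2\asymp\tau^4 .
\end{equation}

\emph{Part (ii).} For even $Q$, take $\varphi=H_Q$. Then $\E\widetilde F^3$ is a positive constant times $\Sigma^{-3}\tr\K_{Q/2}^3$. So (F2), \eqref{tri} and \eqref{four} give the bound $\delta_L$. For odd $Q$ with $\tau^4\gtrsim n^{-1/2}$, use $H_Q$, (F2) and \eqref{four}.

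In the remaining case, $Q$ is odd and $\tau^4=o(n^{-1/2})$. Take $\varphi=H_Q+H_{Q+1}$. Each diagram in $\E\widetilde F^3$ is nonnegative, being the trace of a product of commuting positive operators. Hence $\E\widetilde F^3\gtrsim\Sigma^{-3}\tr\K_{(Q+1)/2}^3\gtrsim n^{-1/2}$. Now apply the sine expansion of Proposition~\ref{smooth} to $\widetilde F$.

\emph{Part (iii).} The hypotheses give $n^{-s/2}+\tau^4=o(\delta_L)$ for an admissible $s$, and $\delta_L\asymp\Sigma^{-3}n\,\Theta(2-\frac32Qa)$. By Lemma~\ref{int}(b), the diagrams in $\E A^3$ whose orders are not all $Q$ contribute $o(\delta_L)$. The others contribute a constant multiple of $\varphi_Q^3\Sigma^{-3}$ times the trace in \eqref{tri}, formed with $\rho_Y$. Since $\rho_Y\succeq\varepsilon\rho$, we get $|\E A^3|\gtrsim\delta_L$. Propositions~\ref{smooth} and \ref{short} then give $|\E\sin\widetilde F|\gtrsim\delta_L$.
\end{proof}

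\subsection{Square-integrable functions}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Let $N=\lfloor c_0\log n\rfloor$, with $c_0$ small. Write $\varphi=\varphi^\flat+\varphi^\sharp$, where $\varphi^\flat$ collects the orders at most $N$. Accordingly $S=S^\flat+S^\sharp$ and $V=V^\flat+2V^\times+V^\sharp$, where $V^\times=\E_Y[S^\flat S^\sharp]$ has mean zero. By \eqref{basic} and $J(Q+1)\lesssim1$, we have $\int|\rho|^N\di y\lesssim N^{-d/2}$. Therefore
\[
\E V^\sharp\lesssim\|\varphi^\sharp\|_2^2\,N^{-d/2}/J(Q)=o(N^{-d/2})/J(Q).
\]
The conditional covariances that define $V^\flat$ and $V^\times$ are finite Mehler sums
\[
\sum_{j=1}^N\big(\chi(x,y)/\chi(1)\big)^j\,C_j(Y_x)\,C_j'(Y_y).
\]
With $\theta=\rho_Y(1)$, the factor associated with a function $\sum\phi_qH_q$ is
\[
C_j(Y_x)=\chi(1)^{j/2}\sum_q\sqrt{q!}\,\phi_q\binom qj^{1/2}\theta^{(q-j)/2}\,\frac{H_{q-j}(Y_x/\sqrt\theta)}{\sqrt{(q-j)!}} .
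\]
By (F3) and Cauchy--Schwarz, $\|C_j\|_4\le\|\varphi\|_2(1-3\theta)^{-(j+1)/2}$. Thus \eqref{geb} with $j=1$ gives $\Var V^\flat+\Var V^\times\lesssim C^Nn^{-a}$.

Use \eqref{stein} with $V^*=v$, and write
\[
Sg(S)=S^\flat g(S)+S^\sharp g(S^\flat)+S^\sharp\big(g(S)-g(S^\flat)\big).
\]
The last term has expectation $O(v^{-1/2}\E V^\sharp)$. Apply \eqref{bkr} to the first two. Bound the factor $\xi^\flat$ in $L^4$, using $\|\varphi^\flat\|_8\le7^{N/2}\|\varphi\|_2$, and the other factor in $L^2$. For the minimum, use $\|\min(1,t)\|_4\le\|t\|_2^{1/2}$. The resulting errors are $\lesssim C^Nn^{-1/4}$. Hence
\[
\dW(\widetilde F,W)\lesssim v^{-1/2}\big(\E|V^\flat-\E V^\flat|+\E|V^\times|+\E V^\sharp\big)+C^Nn^{-1/4}.
\]
For small $c_0$ this is $o((\log n)^{-d/2})J(Q)^{-1/2}$. Proposition~\ref{smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
We choose depths $L_j$ inductively. Let $n_j$ be the value of $n$ at $L_j$, and define $t_j$ by $\P(|Z|>t_j)=n_j^{-30}$. Put $\eta_j=n_j^{15}\mathbf 1_{|t|>t_j}$. Then $t_j^2\asymp\log n_j$, $\|\eta_j\|_2=1$ and $\|\eta_j\|_{3/2}=n_j^{-5}$. Let $\Pi$ remove the Hermite components of order at most $Q$, so that $\|\Pi\eta_j-\eta_j\|_3\lesssim n_j^{-5}$. Set
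\[
\varphi=H_Q+\sum_{j\ge1}2^{-j}\Pi\eta_j .
\]
At depth $L_j$ write $F=F^1+F^2$, where $F^1$ comes from $H_Q$ and the terms with index below $j$. These terms form a fixed function in $L^4(\gamma)$, with $L^2$ norm bounded uniformly in $j$. So $\Var F^1\asymp n$ uniformly in $j$. By Theorem~\ref{T2}(i), we can take $L_j$ so large that $\dW(\widetilde F^1,Z)\le n^{-c}$ and $\|F^1\|_3\le n^2$. Since $\|F^2\|_{3/2}\lesssim n^{-4}$, we have $|\Cov(F^1,F^2)|\lesssim n^{-2}$.

If $\langle x,y\rangle\ge0$ and $|x,y|\le1/t_j$, then $1-\rho\lesssim t_j^{-2}$. For such pairs $\P(X_x>t_j,X_y>t_j)\gtrsim\P(Z>t_j)$. Since all $\eta_i\ge0$, it follows that $\Var F^2\gtrsim4^{-j}nt_j^{-d}$, if $L_j$ is large enough. Consequently
\[
\E|\widetilde F|\le\big(\E|Z|+n^{-c}\big)\big(1+c4^{-j}t_j^{-d}\big)^{-1/2}+O(n^{-4}).
\]
For large $L_j$ this gives $\dW(\widetilde F,Z)\gtrsim4^{-j}(\log n)^{-d/2}$. It remains to require also $\epsilon_{L_j}\le8^{-j}$.
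\end{proof}

\section{Auxiliary results}\label{s5}

\subsection{Proofs of Lemmas~\ref{iter} and \ref{env}: fixed-point analysis}\label{s51}

\begin{proof}[Proof of Lemma~\ref{iter}]
(a) We have $\beta_L(u)=(\kappa_L(u)-z_L)/(\kappa_L(\frac12)-z_L)$. By convexity of $\kappa$, this is nondecreasing in $L$ for $u\ge\frac12$ and nonincreasing for $0\le u\le\frac12$. For $u\ge\frac12$,
\[
\beta_{L+1}(u)/\beta_L(u)\le\kappa'(\kappa_L(u))/\kappa'(z_L).
\]
If $m>1$, both arguments tend geometrically to $b$, where $\kappa'$ is smooth and positive. So the product of these ratios converges. If $m\le1$, choose $j$ with $u\le z_j$. The product over $L\ge1$ then telescopes and is at most $(m/\kappa'(z_1))^j$. Thus $\beta_L$ converges on $[0,1)$.

As $|\beta_L(z)|\le\beta_L(|z|)$, Vitali's theorem gives convergence in the disc, and the stated domination follows. Exchanging two suprema gives $1/w_L=\beta_L(1)\uparrow\beta(1-)$. The ratio of consecutive denominators tends to $\lambda$, so
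\begin{equation}\label{fe}
\beta(\kappa(u))=\lambda\beta(u)+\beta(p_0).
\end{equation}
If $m<1$, then $\beta(z_j)$ is bounded and $z_j\to1$, so $\beta(1-)<\infty$. The case $m\ge1$ is covered by the next step.

(d) Note that $\beta$ is strictly increasing on $[0,1)$ and that $\mu([u,1])\asymp(1-u)^{d/2}$. If $m=1$, then \eqref{fe} gives $\beta(z_j)=j\beta(p_0)$. The criterion follows by integrating over level sets.

If $m>1$, fix $u_0\in(\max(b,\frac12),1)$, and define $u_j\uparrow1$ by $\kappa(u_{j+1})=u_j$. By \eqref{fe}, $\beta(u_j)-\beta(b)$ is a positive multiple of $\lambda^{-j}$. So $\beta\in L^Q(\mu)$ if and only if $\sum_j\lambda^{-Qj}(1-u_j)^{d/2}<\infty$. The ratios $(1-u_j)/(1-u_{j+1})$ increase to $m$. Hence the series converges if $\lambda^Qm^{d/2}>1$, and otherwise its terms do not tend to zero.

(b) Here $f_L=\kappa_L$, and $\kappa(u)/u^2$ is nondecreasing. Iterate.

(c) We have $\max_{[-1,0]}|\kappa|<1$. Choose $u_*\in(0,1)$ with $\kappa(u_*)$ above this maximum. For $u\in[-1,0]$ and $k\ge1$,
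\[
|\kappa(u)^k-p_0^k|\le2\kappa(u_*)^k\le C\big(\kappa(u_*)^k-p_0^k\big).
\]
Sum against the coefficients of $\kappa_{L-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{env}]
In both cases $f_L'(1)=m^L/(1-z_L)$.

(H) Here $1-z_L\asymp1$. We have
\[
0\le m-\frac{1-\kappa(u)}{1-u}\le\sum_kp_kk\min\big(1,k(1-u)\big).
\]
Since $1-u_j$ decays geometrically, the right side is summable along $(u_j)$ by the moment condition. Hence $1-u_j\asymp m^{-j}$.

Let $\lambda>0$. For fixed $0\le u'<u<1$ we have $\kappa_L(u)-\kappa_L(u')\asymp\lambda^L$, because consecutive ratios are values of $\kappa'$ at points tending geometrically to $b$. In particular $0\le b-z_L\lesssim\lambda^L$. For $j\le L$ we get
\[
f_L(u_j)\asymp\kappa_{L-j}(u_0)-z_L\asymp\lambda^{L-j}\asymp(K(1-u_j))^{-\nu}.
\]
Also $f_L(\frac12)\asymp\lambda^L$, and monotonicity in $u$ finishes the proof. If $\lambda=0$, use instead $f_L(u_j)\le u_0^{2^{L-j}}$ and Lemma~\ref{iter}(b).

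(S) On $[0,1)$ we have $1-\kappa(u)\asymp1-u$, and so $(1-\kappa(u))^{-\nu}-(1-u)^{-\nu}\asymp1$. Thus $1-z_L\asymp L^{-1/\nu}$ and $z_{L+1}-z_L\asymp L^{-1-1/\nu}$. For $j\ge1$,
\[
f_L(z_j)=\frac{z_{L+j}-z_L}{1-z_L}\asymp\min(1,j/L)\asymp(1+K(1-z_j))^{-\nu}.
\]
Conclude by monotonicity, using $f_L(\frac12)\asymp f_L(z_1)$ from Lemma~\ref{iter}(a).
\end{proof}

\subsection{Proof of Lemma~\ref{int}: integrals of the covariance}\label{s52}

(a) Since $|\varrho|\le1$, we can lower the exponents. It is therefore enough to bound $n\|\bar\rho^{\,r}*\bar\rho^{\,Q-r}\|_2^2$ for $1\le r\le Q/2$. We use Young's inequality on the rotation group.

If $r\ge Q/3$, the exponents $2Q/(3r)$ and $2Q/(3(Q-r))$ bound the squared norm by $J(2Q/3)^3$. This settles $Q=2$. If $r\le Q/3$, the exponents $2$ and $1$ give $J(2r)J(Q-r)^2$. This expression is log-convex in $r$, so it is at most its value at $r=1$ or at $r=Q/3$. Finally, $J(2Q/3)^3\le J(2)J(Q-1)^2$ by H\"older's inequality.

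(b) Measure the sides of the triangle by $1+|\cdot,\cdot|$. If the shortest is of order $r$, the other two have a common order $R\ge r$, and such triples have measure $\lesssim nr^dR^d$. The two long sides carry total exponent at least $Q$. So, if $\sum m_i\ge M$, the integral is
\[
\lesssim n\sum_{\substack{1\le r\le R\lesssim\sqrt K\\ r,R\text{ dyadic}}}r^{d(1-(M-Q)a)}R^{d(1-Qa)} .
\]
If $Qa>1$, the sum is $\lesssim\Theta(2-Ma)$. If $Qa=1$, it is $\lesssim\Theta(2-Ma)\log n$, and the extra logarithm is absent when $Ma<2$. We may always take $M=M_0$, and $M_0<2Q$. This gives the first bound. Taking $M=M_0+1$ gives the last assertion.

It remains to compare with $\delta_L$. For even $Q$ this is the definition. For odd $Q$ we have $M_0=(3Q+1)/2$ and
\[
n^{3/2-M_0a}=(n^{2-2Qa})^{3/4}(n^{-2a})^{1/4}.
\]
If $Qa=1$, this is a negative power of $n$. If $Qa>1$, both bases are $\lesssim\delta_L$, which settles $M_0a\ne2$. If $M_0a=2$, we must absorb $n^{-1/2}\log n$. Either one base exceeds $n^{-1/2}$ by a power of $n$, or both equal $n^{-1/2}$. In the latter case $(Q-1)a=1$, and $\delta_L\asymp n^{-1/2}\log^2n$. \qed

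\subsection{Proof of Lemma~\ref{split}: splitting the field}\label{s53}

(a) Write $f_L=\sum_k\pi_ku^k$. By Lemma~\ref{env},
\[
\sum_{k\le tK}\pi_k\lesssim f_L\big(1-1/(tK)\big)\lesssim t^{ad/2}.
\]
Fix $t$ so that this sum is at most $\varepsilon$, and let $\chi_0=\sum_{k>tK}\pi_ku^k$. Then $|\chi_0|\le e^{-t|x,y|^2/2}$.

Let $\mathcal P$ be the square of the operator that averages over caps of angular radius $R/\sqrt K$. Its eigenvalues lie in $[0,1]$, and it fixes constants. Let $U_0$ have covariance $\chi_0$, and put
\[
U=\Big(\frac{1-\varepsilon}{1-c_L}\Big)^{1/2}(I-\mathcal P)U_0,\qquad\chi=\frac{1-\varepsilon}{1-c_L}\,(\chi_0-\chi_1),\qquad\chi_1=(2\mathcal P-\mathcal P^2)\chi_0 .
\]
Then $\chi[0]=0$ and $\chi\preceq(1-\varepsilon)\rho$. So $\rho_Y=\rho-\chi\succeq\varepsilon\rho$ is a covariance with $\rho_Y[0]=0$. It inherits any parity of $\kappa$. The Gaussian decay of $\chi$ follows from that of $\chi_0$. With constants depending on $t$ but not on $R$, we have $\|\chi_1\|_1\lesssim1$ and $\|\chi_1\|_\infty\lesssim R^{-d}$. For large fixed $R$ this gives $\chi(1)\ge1-3\varepsilon$, and it makes $\|\chi_1\|_Q$ as small as we wish.

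It remains to show that $\int\chi_0^Q\di y\gtrsim1$. For $u\ge0$ we have $\chi_0(u)^Q+\chi_0(-u)^Q\ge0$. For $1-u\le c/K$ we have $\chi_0(u)\ge\frac34$. If $Q$ is odd, then $\kappa$ is not odd, so $\chi_0(-u)\ge-\varepsilon-o(1)$. In all cases the sum is bounded below on this range, which has measure $\asymp1$.

(b) Let $\mathrm dz$ be the uniform probability on the unit sphere of $\mathbb C^{d+1}$, and $d_k=\binom{k+d}d$. Then
\[
d_k\int\langle x,z\rangle^k\,\overline{\langle y,z\rangle^k}\di z=\langle x,y\rangle^k .
\]
We obtain $U_0(x)$ by integrating the real and imaginary parts of $\sqrt{\pi_kd_k}\,\langle x,z\rangle^k$, for $k>tK$, against independent white noises. The formula for $|x,z|$ defines a multiple of the Fubini--Study pseudo-distance on this sphere. Since $|\langle x,z\rangle|^k\le e^{-t|x,z|^2/2}$,
\[
d_k\int_{|x,z|>r}|\langle x,z\rangle|^{2k}\di z\le e^{-tr^2/2}\,d_k/d_{\lfloor k/2\rfloor}\lesssim e^{-tr^2/2}.
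\]
Finally, $\mathcal P$ has bounded range.

(c) We may assume that $\Delta$ is large. Let $g$ be a power series with nonnegative coefficients. Taylor's formula gives $(1-u)^jg^{(j)}(u)\le2^jj!\,g(\frac{1+u}2)$ on $[0,1)$.

Differentiate $g(\langle x,y\rangle)$ at most once in each variable, along rotations of angular speed $K^{-1/2}$. With $u=|\langle x,y\rangle|$, the first and mixed derivatives are bounded by
\[
K^{-1/2}\sqrt{1-u^2}\,g'(u)\qquad\text{and}\qquad K^{-1}\big(g'(u)+(1-u^2)g''(u)\big).
\]
For $|x,y|\ge1$, both are $\lesssim g(\frac{1+u}2)$. Apply this to $f_L$ and $\chi_0$, and note that $\mathcal P$ commutes with rotations. At large distances, $\rho_Y$ and these derivatives of it are thus $\lesssim\bar\rho$.

The vectors $Y_x\pm Y_y$ are orthogonal, with variances at least $2\varepsilon(1\pm\rho(x,y))$. If $\kappa$ is even or odd, we can replace $y$ by $-y$ and assume $\langle x,y\rangle\ge0$. If $\kappa$ is neither and $\langle x,y\rangle<0$, then $\rho(x,y)=o(1)$. So, by \eqref{basic}, each normalized basis vector is either a bounded combination of $Y_x$ and $Y_y$, or a bounded multiple of $(Y_x-Y_y)/|x,y|$ along an arc of rescaled length at most one. The same holds for $z,w$. The covariances of such vectors are controlled by the bounds just proved. \qed

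\subsection{Proof of Lemma~\ref{diag}: bounds for diagrams}\label{s54}

We use three facts. First, view $h_q$ as an operator from $r$ legs to the other $q-r$, with $1\le r<q$. By \eqref{contr} and Lemma~\ref{int}(a), its Schatten $4$-norm is $\lesssim\tau$, and hence so is its operator norm.

Second, if all the legs of $h_p$, $p\ge Q$, are matched with legs of $h_q$, then isotropy gives
\[
h_p\otimes_ph_q=\frac{\int\varrho^p\di y}{\sqrt{nJ(Q)}}\;h_{q-p}.
\]
The factor is $\lesssim\sqrt{J(Q)/n}\lesssim\tau^2$. We say that $h_p$ is \emph{absorbed}.

Third, $h_1=0$ because $\varrho[0]=0$, and $\|h_j\|^2\lesssim J(2)/J(Q)$ for $j\ge2$. So a vertex that absorbs $i\ge1$ others, and keeps at least one leg, yields a tensor of norm
\begin{equation}\label{abs}
\lesssim\sqrt{J(2)/n}\;\tau^{2(i-1)}\lesssim\tau^{i+1}.
\end{equation}

(a) Suppose that there is a free leg, and use induction on $k$. Let $k=2$. If both vertices have free legs, the norm is at most a product of two Schatten $4$-norms. Otherwise \eqref{abs} applies.

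Let $k\ge3$. Suppose that some vertex with a free leg can be removed without disconnecting the diagram. It acts with operator norm $\lesssim\tau$ on the rest, which is connected and has free legs, so the induction applies.

Otherwise, remove any vertex with a free leg. At least two components remain, so one of them is a single vertex, as $k\le4$. Such a single vertex has no free leg, since removing it would not disconnect the diagram. It is therefore absorbed. Apply \eqref{abs} to the removed vertex together with all the single vertices, and the induction to any larger component. The norm of a contraction is at most the product of the norms, so the total is $\lesssim\tau^k$.

Now let $k=4$, with no free leg. A connected graph on four vertices has a perfect matching or is a star. In the first case we contract two diagrams of norm $\lesssim\tau^2$. In the second, the value is $\lesssim nJ(Q)^3/(nJ(Q))^2=J(Q)/n\lesssim\tau^4$.

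(b) If $h_p$ and $h_q$ are joined, they form a two-vertex diagram with at least one leg leading to $\mathsf b$, and (a) applies. Otherwise each is joined only to $\mathsf b$, by fewer than $Q$ legs. Each then has a free leg, and acts on $\mathsf b$ with operator norm $\lesssim\tau$. \qed

\end{document}
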